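\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\Xx}{\mathbb X}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\G}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\su}{\subseteq}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\dkr}{d_{\mathsf{KR}}}
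\newcommand{\dk}{d_{\mathsf K}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Normal and Poisson approximation for Gibbs point processes without disagreement coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the Poisson approximation theorem and the quantitative central limit theorem of Hirsch, Otto and Svane for Gibbs point processes with local interactions or a repulsive pair potential. The bounds are at least as strong and need fewer hypotheses. Both follow from one conditional mixing estimate, which we derive from the Harris--FKG inequality. For the normal approximation, this estimate shows that the Gibbs process is close in total variation to a finitely dependent process. We also show that the accompanying qualitative central limit theorem fails as stated, and we prove a corrected version.
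\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Gibbs point processes are standard models for patterns of interacting points. Inference for them requires the approximate distribution of statistics computed in a large window. Hirsch, Otto and Svane \cite{HOS26} recently proved two such approximations on marked Euclidean space, for local interactions and for repulsive pair potentials of unbounded range.
\begin{enumerate}
\item \textbf{Poisson approximation of thinnings.} The points selected by a stabilizing rule are compared with a Poisson process in the Kantorovich--Rubinstein distance.
\item \textbf{Normal approximation of score sums.} A sum of stabilizing scores over a window of volume $V$, with variance $\sigma^2$, is within Kolmogorov distance $O(V(\log V)^{2d}\sigma^{-3})$ of a normal variable.
\end{enumerate}
Both results assume that cluster diameters in an associated random connection model (RCM) have exponential tails. The purpose of this paper is to give a simpler proof of both.

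The difficulty lies in the spatial dependence of the process. Earlier work controls it in three ways.
\begin{enumerate}
\item \textbf{Perfect simulation.} A birth--death representation gives limit theorems when an associated branching process is subcritical \cite{SY,XY}.
\item \textbf{Disagreement coupling.} This method of van den Berg and Maes \cite{BM} was carried to the continuum in \cite{HH,LO} and linked to the RCM in \cite{BL}. It gave Poisson approximation in \cite{LO} and normal approximation in \cite{HOS25}. The proofs in \cite{HOS26} construct the Gibbs process by thinning an RCM cluster by cluster. They then couple it to all of its Palm versions at once, in order to apply \cite{BSY,CRX}.
\item \textbf{Mixing conditions.} From exponential $\beta$-mixing, \cite{CXY} obtains a Wasserstein bound with the factor $(\log V)^{3d}$. Strong spatial mixing of repulsive potentials is proved in \cite{MP,GJM}, under conditions other than subcriticality of the RCM.
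\end{enumerate}

Our proof needs no thinning algorithm, no approximation of the RCM and no Palm coupling. It rests on two steps.
\begin{enumerate}
\item \textbf{Conditional mixing.} We consider how much a local expectation can vary when boundary points are deleted. By the Harris--FKG inequality, this variation is a submartingale along the breadth-first exploration of the RCM. It is therefore at most a connection probability. The idea behind this bound is disagreement percolation \cite{BM,BL}, and the exploration is that of \cite{MPS}. Absorbing boundary points into the activity is also known \cite{MP,HOS26}. What we add is the direct argument, which treats both models together.
\item \textbf{Finitely dependent approximation.} We sample boxes of logarithmic side length in $2^d$ rounds, letting each box see only its neighbors. The resulting process is finitely dependent and close to the Gibbs process in total variation. Feng and Yin \cite{FY} use a sequential scheme of this kind for distributed sampling on graphs.
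\end{enumerate}
The normal approximation then follows from the classical Berry--Esseen bound for $m$-dependent fields. The Poisson approximation needs only the first step and the local form of Stein's method \cite{AGG,BB}.

The paper \cite{HOS26} also states a qualitative central limit theorem (CLT). We do not reprove it as stated, because the limit that defines its variance need not exist (Example \ref{ex:counter}). We prove it under one additional hypothesis.

Section \ref{sec:mod} introduces the models and Section \ref{sec:res} states the results. Section \ref{sec:mix} proves the mixing estimate. Sections \ref{sec:poi} and \ref{sec:nor} prove the two main theorems. Section \ref{sec:weak} treats the qualitative CLT and is not used elsewhere.

\section{Model}\label{sec:mod}

\subsection{Gibbs point processes}

Let $\Xx=\R^d\times\M$, where $\M$ is a Polish space with a probability measure $\mu$. Let $\la=\alpha\,\mathsf{Leb}\otimes\mu$ with $\alpha>0$. Distances, diameters, cubes and boundedness refer to the spatial coordinate, and $B_r(A)$ is the closed $r$-neighborhood of $A$. For $n\ge1$ put
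\[
Q_n=[-n/2,n/2]^d\times\M,\qquad V=\la(Q_n)=\alpha n^d .
\]
A \emph{configuration} is a set $\vp\su\Xx$ with finitely many points in each bounded set. We write $\vp_A=\vp\cap A$, and $\la_A$ for the restriction of $\la$ to $A$. A Poisson process with intensity measure $\nu$ is denoted by $\PP^\nu$, and $\PP=\PP^\la$. We use the superposition, thinning and Mecke theorems as in \cite{LP}.

A \emph{Papangelou intensity} is a measurable function $\kappa(x,\vp)\in[0,1]$ such that $\kappa(x,\vp)\kappa(y,\vp\cup\{x\})$ is symmetric in $x$ and $y$. Throughout, $\X$ is a \emph{Gibbs process} for $\kappa$. This means that the GNZ equation
\begin{equation}\label{eq:gnz}
\E\sum_{x\in\X}f(x,\X)=\int\E\big[f(x,\X\cup\{x\})\kappa(x,\X)\big]\la(\dd x)
\end{equation}
holds for all measurable $f\ge0$. Put
\[
\tilde\kappa(\{x_1,\dots,x_k\},\psi)=\prod_{i\le k}\kappa(x_i,\psi\cup\{x_1,\dots,x_{i-1}\}).
\]
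For a finite measure $\nu\le\la$, let $\G(\nu,\psi)$ be the law whose density with respect to $\PP^\nu$ is proportional to $\tilde\kappa(\cdot,\psi)$. The GNZ equation implies the DLR equations (see \cite{NZ}, and \cite{LO} for general spaces): for bounded Borel $B$,
\begin{equation}\label{eq:dlr}
\mathcal L(\X_B\mid\X_{B^c})=\G(\la_B,\X_{B^c}).
\end{equation}

\subsection{Models (L) and (P)}

As in \cite{HOS26}, we consider two classes of intensities. Each comes with a connection function $\pi$.
\begin{itemize}
\item[] \textbf{Model (L): local interactions.} For a measurable symmetric relation $\sim$ on $\Xx$, we have $\kappa(x,\vp)=\kappa(x,\{y\in\vp:y\sim x\})$. We put $\pi(x,y)=\one\{x\sim y\}$.
\item[] \textbf{Model (P): pair potentials.} For a measurable symmetric $v\colon\Xx^2\to[0,\infty]$, we have $\kappa(x,\vp)=\exp(-\sum_{y\in\vp\sm\{x\}}v(x,y))$. We put $\pi=1-e^{-v}$.
\end{itemize}
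For a configuration $\eta$, the RCM $\Gamma(\nu,\eta)$ has vertex set $\PP^\nu\cup\eta$. Each pair $\{x,y\}$ with at least one point in $\PP^\nu$ is joined independently with probability $\pi(x,y)$. Thus $x$ has no edge to $\eta$ with probability
\[
\rho_\eta(x)=\prod_{y\in\eta}(1-\pi(x,y)).
\]
Let $\mathcal C(x)$ be the cluster of $x$ in $\Gamma(\la,\{x\})$. In both models, $\mathcal C(x)$ is assumed to be almost surely bounded for $\la$-almost every $x$. The two main theorems assume that
\begin{equation}\label{eq:D}
\tau(r):=\sup_{x\in\R^d}\int_\M\P\big(\operatorname{diam}\mathcal C((x,m))>r\big)\mu(\dd m)\le c_{\mathsf D,1}e^{-c_{\mathsf D,2}r}.
\end{equation}
For bounded $A\su B$, let $\theta(A,B)$ be the probability that $\PP_A$ is connected to $\PP_{B^c}$ in $\Gamma(\la,\es)$. The Mecke formula gives $\theta(A,B)\le\int_A\P(\mathcal C(x)\not\su B)\la(\dd x)$. Hence $\theta(A,Q_k)\to0$ as $k\to\infty$, and
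\begin{equation}\label{eq:theta}
\theta(A,B)\le\la(A)\tau(r)\qquad\text{if $A=A_0\times\M$ and $B_r(x)\su B$ for all $x\in A$.}
\end{equation}

\section{Main results and conditions}\label{sec:res}

A \emph{score function} is a measurable $g(x,\vp)\ge0$. It may depend on $n$, provided that the constants below do not. We study the random measure
\[
\Xi=\sum_{x\in\X\cap Q_n}g(x,\X)\delta_x,\qquad\Lambda=\E\,\Xi .
\]
We call $g$ \emph{exponentially stabilizing} if there is a measurable radius $R(x,\vp)$ such that, for $x\in\vp$ and $r>0$,
\begin{equation}\label{eq:stop}
g(x,\vp)=g(x,\vp\cap B_{R(x,\vp)}(x)),\qquad R(x,\vp)\le r\iff R(x,\vp\cap B_r(x))\le r,
\end{equation}
and
\begin{equation}\label{eq:es}
\sup_{x\in\R^d}\int_\M\P\big(R((x,m),\X\cup\{(x,m)\})>r\big)\mu(\dd m)\le c_{\mathsf{es},1}e^{-c_{\mathsf{es},2}r}.
\end{equation}
Put $c_*=\min(c_{\mathsf{es},2},c_{\mathsf D,2})$.

In \cite{HOS26}, condition \eqref{eq:es} and condition \eqref{eq:mom} below are imposed with up to five added points. That paper also assumes exponential decay of $\pi$, a hereditary property of $g$ and, for the Poisson approximation, local compactness of $\M$. We need none of these.

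\subsection{Poisson approximation}

For finite point processes on $Q_n$, let $\dkr(\xi,\zeta)=\sup_h|\E h(\xi)-\E h(\zeta)|$. The supremum runs over measurable $h$ with $|h(\omega)-h(\omega')|\le\sup_A|\omega(A)-\omega'(A)|$. Put
\begin{align*}
b_1(r)&=\iint_{Q_n^2}\one\{\|x-y\|\le r\}\Lambda(\dd x)\Lambda(\dd y),\\
b_2(r)&=\iint_{Q_n^2}\one\{\|x-y\|\le r\}\,\E\big[g(x,\X\cup\{x,y\})g(y,\X\cup\{x,y\})\kappa(x,\X\cup\{y\})\kappa(y,\X)\big]\la(\dd x)\la(\dd y).
\end{align*}

\begin{theorem}[Poisson approximation of dependent thinnings]\label{thm:1}
Let $\X$ be from Model (L) or (P) and satisfy \eqref{eq:D}. Let $g$ be $\{0,1\}$-valued and exponentially stabilizing, and let $\mathcal M$ be a Poisson process with intensity measure $\Lambda$. Then, for $n\ge1$ and $r\ge20c_*^{-1}\log V$,
\[
\dkr(\Xi,\mathcal M)\le c_{\mathsf{poi}}V^{-1}+b_1(r)+b_2(r),
\]
where $c_{\mathsf{poi}}$ depends only on $d$, $c_{\mathsf{es},1}$ and $c_{\mathsf D,1}$.
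\end{theorem}

This contains \cite[Theorem 3.1]{HOS26}. There, both integrals carry a factor $2$. The second has $g(y,\X\cup\{y\})$ in place of $g(y,\X\cup\{x,y\})$, which under the hereditary property can only increase it. The radius there is $r=6c_{\mathsf{St}}\log V$ with $c_{\mathsf{St}}\ge14c_*^{-1}$. We take this radius from the proof in \cite{HOS26}; the printed statement has $\log n$ for $\log V$, and the decay rates for their reciprocals. Inequality \eqref{eq:poi} below covers every radius.

\subsection{Quantitative CLT for exponentially stabilizing functionals}

Let $\dk$ be the Kolmogorov distance. We assume the moment condition
\begin{equation}\label{eq:mom}
\sup_{x\in\R^d}\int_\M\E\big[g((x,m),\X\cup\{(x,m)\})^6\big]\mu(\dd m)\le c_{\mathsf m}.
\end{equation}

\begin{theorem}[Normal approximation of score sums]\label{thm:2}
Let $\X$ be from Model (L) or (P) and satisfy \eqref{eq:D}. Let $g$ be exponentially stabilizing and satisfy \eqref{eq:mom}. If $n\ge1$ and $\sigma^2=\Var\,\Xi(Q_n)>0$, then
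\[
\dk\Big(\frac{\Xi(Q_n)-\Lambda(Q_n)}{\sigma},N(0,1)\Big)\le c_{\mathsf{norm}}\frac{V(\log(2+V))^{2d}}{\sigma^3},
\]
where $c_{\mathsf{norm}}$ depends only on $d$, $\alpha$ and the constants in \eqref{eq:D}, \eqref{eq:es} and \eqref{eq:mom}.
\end{theorem}

This is the bound of \cite[Theorem 3.2]{HOS26}. We write $\log(2+V)$ for $\log V$ only so that it does not vanish at $V=1$.

\subsection{Qualitative CLT for weakly stabilizing functionals}

Here $n$ is an integer, $\kappa$ is translation-invariant, and $H$ is a translation-invariant functional of finite configurations. Put $H_n(\vp)=H(\vp\cap Q_n)$ and $Q_{z,l}=Q_l+z$, with $Q_0=\es$. Order $\Z^d$ lexicographically, and let $z_-$ be the predecessor of $z$. Let $\FF_z$ be generated by $\X$ on $\bigcup_{w\preceq z}Q_{w,1}$, and put
\[
\Delta_{z,n}=\E[H_n(\X)\mid\FF_z]-\E[H_n(\X)\mid\FF_{z_-}].
\]
The hypotheses of \cite[Theorem 3.3]{HOS26} are the following.
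\begin{itemize}
\item[(W)] Almost surely, $H(\X\cap Q_{w_j,m_j})-H((\X\cap Q_{w_j,m_j})\sm Q_l)$ converges as $j\to\infty$, for all $l$ and all $w_j\in\Z^d$, $m_j\in\mathbb N$ with $\liminf_jQ_{w_j,m_j}=\Xx$.
\item[(M)] Let $z_1\prec\dots\prec z_{k_n}$ be the sites whose unit cube meets $Q_{n+\sqrt n}$. The martingale differences of $H_n(\X)$ along $\{\es,\Omega\},\FF_{z_1},\dots,\FF_{z_{k_n-1}},\sigma(\X)$ are bounded in $L^4$, uniformly in $n$.
\end{itemize}
Example \ref{ex:counter} shows that these do not imply the convergence of $\Delta_{0,n}$ asserted there. We add a third hypothesis. Put $\theta_0=1$ and $\theta_k=\theta(Q_1,Q_k)$ for $k\ge1$.
\begin{itemize}
\item[(S)] For some $p>1$, the numbers $a_k=\sup_{n,z}\|H_n(\X\sm Q_{z,k-1})-H_n(\X\sm Q_{z,k})\|_p$ are finite and $\sum_{k\ge1}a_k\theta_{k-1}^{1-1/p}<\infty$.
\end{itemize}
For instance, (S) holds under \eqref{eq:D} if $a_k$ grows at most polynomially.

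\begin{theorem}[CLT for translation-invariant functionals]\label{thm:3}
Let $\X$ be from Model (L) or (P) with translation-invariant $\kappa$, and assume (W), (M) and (S). Then $\Delta_{0,n}$ has a limit $\Delta_0$ in $L^2$. Moreover, $n^{-d}\Var\,H_n(\X)\to\E\Delta_0^2$, and $n^{-d/2}(H_n(\X)-\E H_n(\X))$ converges in distribution to $N(0,\E\Delta_0^2)$.
\end{theorem}

\section{Conditional mixing}\label{sec:mix}

We use the Harris--FKG inequality \cite[Theorem 20.4]{LP}: if $h$ is increasing under inclusion, $f$ is decreasing, and both are bounded and measurable, then $\E[h(\PP^\nu)f(\PP^\nu)]\le\E h(\PP^\nu)\,\E f(\PP^\nu)$. We write $\zeta\le_{\mathsf{st}}\PP^\nu$ if $\E h(\zeta)\le\E h(\PP^\nu)$ for all such $h$.

\subsection{Removing boundary points}

\begin{lemma}[Splitting]\label{lem:split}
Let $\nu_1+\nu_2\le\la$ be finite. Then $\G(\nu_1+\nu_2,\psi)$ is the law of a union $\zeta\cup\zeta'$ with $\zeta\le_{\mathsf{st}}\PP^{\nu_1}$ and $\mathcal L(\zeta'\mid\zeta)=\G(\nu_2,\psi\cup\zeta)$.
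\end{lemma}

\begin{proof}
Give $(\zeta,\zeta')$ a density proportional to
\[
\tilde\kappa(\zeta\cup\zeta',\psi)=\tilde\kappa(\zeta,\psi)\,\tilde\kappa(\zeta',\psi\cup\zeta)
\]
with respect to an independent pair $(\PP^{\nu_1},\PP^{\nu_2})$. The left side gives the law of the union, and the right side gives the conditional law. The density of $\zeta$ is proportional to $\vp\mapsto\E\tilde\kappa(\vp\cup\PP^{\nu_2},\psi)$. This is decreasing because $\kappa\le1$, so Harris--FKG gives $\zeta\le_{\mathsf{st}}\PP^{\nu_1}$.
\end{proof}

Taking $\nu_2=0$ and using \eqref{eq:dlr}, we recover the Poisson domination of \cite{GK}:
\begin{equation}\label{eq:dom}
\X_B\le_{\mathsf{st}}\PP_B\qquad\text{for bounded }B.
\end{equation}

The next lemma trades a set of boundary points for their neighbors in the RCM. It is the only place where the two models are treated separately.

\begin{lemma}[One exploration step]\label{lem:step}
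Let $\nu\le\la$ be finite, let $\psi$ and $\eta$ be disjoint configurations, and let $\xi\su\eta$. Then $\G(\nu,\psi\cup\xi)$ is the law of a union $\zeta\cup\zeta'$ with
\[
\zeta\le_{\mathsf{st}}\PP^{(1-\rho_\eta)\nu}\qquad\text{and}\qquad\mathcal L(\zeta'\mid\zeta)=\G(\rho_\eta\nu,\psi\cup\zeta).
\]
\end{lemma}

\begin{proof}
In Model (L), apply Lemma \ref{lem:split} to $\nu=(1-\rho_\eta)\nu+\rho_\eta\nu$. The measure $\rho_\eta\nu$ is carried by the points with no neighbor in $\eta$. Hence $\G(\rho_\eta\nu,\psi\cup\xi\cup\zeta)=\G(\rho_\eta\nu,\psi\cup\zeta)$.

In Model (P), we have $\tilde\kappa(\vp,\psi\cup\xi)=\tilde\kappa(\vp,\psi)\prod_{x\in\vp}\rho_\xi(x)$, so $\G(\nu,\psi\cup\xi)=\G(\rho_\xi\nu,\psi)$. Apply Lemma \ref{lem:split} to $\rho_\xi\nu=(\rho_\xi-\rho_\eta)\nu+\rho_\eta\nu$, and note that $0\le\rho_\xi-\rho_\eta\le1-\rho_\eta$.
\end{proof}

\subsection{The influence of the boundary}

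\begin{proposition}[Boundary influence]\label{pr:infl}
Let $\nu\le\la$ be finite, and let $\psi$ and $\eta$ be disjoint configurations. Let $A$ be a Borel set disjoint from $\eta$, and let $F(\vp)\in[0,1]$ be a measurable function of $\vp_A$. Then, for all $\xi,\xi'\su\eta$,
\[
\Big|\int F\,\dd\G(\nu,\psi\cup\xi)-\int F\,\dd\G(\nu,\psi\cup\xi')\Big|\le\P\big(\eta\text{ is connected to $\PP^\nu_A$ in }\Gamma(\nu,\eta)\big).
\]
\end{proposition}

\begin{proof}
Keep $\psi$, $A$ and $F$ fixed, and let $\nu$ and $\eta$ vary. If $\eta\cap A=\es$, let $\overline F(\nu,\eta)$ and $\underline F(\nu,\eta)$ be the supremum and the infimum of $\int F\,\dd\G(\nu,\psi\cup\xi)$ over $\xi\su\eta$. Otherwise put $\overline F=1$ and $\underline F=0$. Then $\overline F$ increases in $\eta$ and $\underline F$ decreases in $\eta$. Both are measurable on finite configurations.

Suppose that $\eta\cap A=\es$ and $\xi\su\eta$, and take $\zeta,\zeta'$ from Lemma \ref{lem:step}. If $\zeta$ misses $A$, then $F(\zeta\cup\zeta')=F(\zeta')$. Whether it does or not, we get $\E[F(\zeta\cup\zeta')\mid\zeta]\le\overline F(\rho_\eta\nu,\zeta)$. Therefore
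\[
\int F\,\dd\G(\nu,\psi\cup\xi)\le\E\overline F(\rho_\eta\nu,\zeta)\le\E\overline F\big(\rho_\eta\nu,\PP^{(1-\rho_\eta)\nu}\big).
\]
The reverse inequalities hold for $\underline F$. So the oscillation $O=\overline F-\underline F$ satisfies
\begin{equation}\label{eq:sub}
O(\nu,\eta)\le\E\,O\big(\rho_\eta\nu,\PP^{(1-\rho_\eta)\nu}\big)\qquad\text{if }\eta\cap A=\es .
\end{equation}

Let $\eta_k$ be the set of vertices of $\Gamma(\nu,\eta)$ at graph distance $k$ from $\eta_0=\eta$. Put $\nu_0=\nu$ and $\nu_{k+1}=\rho_{\eta_k}\nu_k$. Given $\eta_0,\dots,\eta_k$, the remaining vertices form a Poisson process of intensity $\nu_k$, and their edges to $\eta_k$ and to each other are still unexamined. This follows by induction from the thinning theorem. In particular, $\eta_{k+1}$ is conditionally Poisson with intensity $(1-\rho_{\eta_k})\nu_k$.

By \eqref{eq:sub}, $O(\nu_k,\eta_k)$ is a bounded submartingale up to the first $k$ for which $\eta_k$ is empty or meets $A$. This time is finite because $\PP^\nu$ is finite. At this time $O=0$ in the first case and $O=1$ in the second. Optional stopping proves the claim.
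\end{proof}

\begin{corollary}[Conditional mixing]\label{cor:mix}
Let $A\su B$ be bounded Borel sets and let $S\su A^c$ be Borel. Let $K(\psi)$ be the law of $\vp_A$ when $\vp$ has law $\G(\la_{B\sm S},\psi)$. Then
\[
\E\,\dtv\big(\mathcal L(\X_A\mid\X_S),K(\X_{S\cap B})\big)\le\theta(A,B).
\]
In particular, the law of $(\X_A,\X_{B^c})$ is within total variation distance $2\theta(A,B)$ of the product of its marginals.
\end{corollary}

\begin{proof}
Replacing $S$ by $S\cup B^c$ does not change $K(\X_{S\cap B})$. By convexity of $\dtv$, it can only increase the left side. So assume $B^c\su S$. By \eqref{eq:dlr}, the law of $\X_{B\sm S}$ given $\X_S$ is $\G(\la_{B\sm S},\X_{S\cap B}\cup\X_{B^c})$.

Apply Proposition \ref{pr:infl} with $\psi=\X_{S\cap B}$, $\eta=\xi=\X_{B^c}$ and $\xi'=\es$. It bounds the distance by $u(\X_{B^c})$, where $u(\eta)$ is the probability that $\eta$ is connected to $\PP_A$ in $\Gamma(\la_B,\eta)$. The function $u$ is increasing, and $u(\eta\cap Q_k)\uparrow u(\eta)$. Hence \eqref{eq:dom} gives $\E u(\X_{B^c})\le\E u(\PP_{B^c})=\theta(A,B)$.

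For $S=B^c$, the law $K(\es)$ is deterministic. The joint law and the product of the marginals are then both within $\theta(A,B)$ of $K(\es)\otimes\mathcal L(\X_{B^c})$.
\end{proof}

\subsection{Localized scores}

For $s>0$ put $g^s(x,\vp)=g(x,\vp)\one\{R(x,\vp)\le s\}$. This depends on $\vp$ only through $\vp'=\vp\cap B_s(x)$. Indeed, \eqref{eq:stop} shows for each $r\le s$ that $R(x,\vp)\le r$ if and only if $R(x,\vp')\le r$. So either both radii exceed $s$, or they agree and then $g(x,\vp)=g(x,\vp')$. By \eqref{eq:gnz} and \eqref{eq:es},
\begin{equation}\label{eq:loc}
\E\,\#\{x\in\X\cap Q_n:R(x,\X)>s\}\le Vc_{\mathsf{es},1}e^{-c_{\mathsf{es},2}s}.
\end{equation}

\section{Poisson approximation}\label{sec:poi}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We show that, for every $s>0$,
\begin{equation}\label{eq:poi}
\dkr(\Xi,\mathcal M)\le b_1(4s)+b_2(4s)+2Vc_{\mathsf{es},1}e^{-c_{\mathsf{es},2}s}+C_dV\sqrt{(1+V)\tau(s)},
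\end{equation}
where $C_d$ depends only on $d$. For $V>1$, the choice $s=r/4\ge5c_*^{-1}\log V$ gives the theorem. For $V\le1$, it suffices that $\dkr(\Xi,\mathcal M)\le2\Lambda(Q_n)\le2V$.

\step{Localization.} Replacing $g$ by $g^s$ deletes points from $\Xi$ and, under the obvious coupling, from $\mathcal M$. In each case the expected number deleted is bounded by \eqref{eq:loc}. This accounts for the third term of \eqref{eq:poi}. As $b_1$ and $b_2$ can only decrease, we may now assume that $g(x,\vp)$ depends only on $\vp\cap B_s(x)$.

\step{Stein's identity.} Fix a test function $h$, so that $|h(\omega\cup\{x\})-h(\omega)|\le1$. For finite $\omega\su Q_n$ and $t\in[0,1]$, form $\omega_t$ by keeping each point of $\omega$ independently with probability $t$ and adding an independent copy of $\PP^{(1-t)\Lambda}$. For $x\notin\omega$ put
\[
f(x,\omega)=\int_0^1\E\big[h(\omega_t\cup\{x\})-h(\omega_t)\big]\dd t .
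\]
A new point $y$ survives in $\omega_t$ with probability $t$. Hence
\begin{equation}\label{eq:f}
|f|\le1,\qquad|f(x,\omega\cup\{y\})-f(x,\omega)|\le\int_0^12t\,\dd t=1 .
\end{equation}
Expand $\E h(\omega_t)$ as a sum over the kept subset and the number of added points. Since $h$ grows at most linearly, we may differentiate term by term. Integrating the derivative over $[0,1]$ gives the Stein identity (compare \cite{BB})
\begin{equation}\label{eq:stein}
h(\omega)-\E h(\mathcal M)=\sum_{x\in\omega}f(x,\omega\sm\{x\})-\int f(x,\omega)\Lambda(\dd x).
\end{equation}

\step{Nearby points.} Partition $Q_n$ into $k^d$ congruent cubes $D_j$, where $k=\lceil\sqrt d\,n/s\rceil$. Each has diameter at most $s$. Put $\Xi^j=\Xi\sm B_{3s}(D_j)$.

Take $\omega=\Xi$ in \eqref{eq:stein}. For $x\in D_j$, replace the second argument of $f$ by $\Xi^j$. Every point removed in this way is within distance $4s$ of $x$. By \eqref{eq:f}, the expected error in the integral is at most $b_1(4s)$. The expected error in the sum is at most the expected number of ordered pairs of distinct points of $\Xi$ within distance $4s$. By two applications of \eqref{eq:gnz}, this number is $b_2(4s)$.

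\step{Distant points.} It remains to bound $\sum_j|E_j|$, where
\[
E_j=\E\sum_{x\in\Xi\cap D_j}f(x,\Xi^j)-\int_{D_j}\E f(x,\Xi^j)\Lambda(\dd x).
\]
The second term is the value that the first would have if $\Xi\cap D_j$ and $\Xi^j$ were independent. Now $\Xi\cap D_j$ is determined by $\X$ on $A_j=B_s(D_j)$, and $\Xi^j$ is determined by $\X$ outside $B_{2s}(D_j)$. By Corollary \ref{cor:mix} and \eqref{eq:theta}, the pair $(\Xi\cap D_j,\Xi^j)$ can be made equal to an independent pair with the same marginals, outside an event of probability at most $2\la(A_j)\tau(s)$.

The sum in $E_j$ is at most $\Xi(D_j)$ in absolute value, and $\E\,\Xi(D_j)^2\le\la(D_j)(1+V)$ by \eqref{eq:dom}. The Cauchy--Schwarz inequality gives
\[
|E_j|\le2\sqrt{\la(D_j)(1+V)}\,\sqrt{2\la(A_j)\tau(s)} .
\]
If $k=1$, then $\Xi^1=\es$ and $E_1=0$. Otherwise $D_j$ has side length at least $s/(2\sqrt d)$, so $\la(A_j)\le(1+4\sqrt d)^d\la(D_j)$. Summing over $j$ gives the last term of \eqref{eq:poi}.
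\end{proof}

\section{Quantitative normal approximation}\label{sec:nor}

\subsection{A finitely dependent approximation}

For $L>0$ and $z\in\Z^d$, put $D_z=(Lz+[0,L)^d)\times\M$. For $I\su\Z^d$ put $D_I=\bigcup_{z\in I}D_z$. Let $D_z^+$ be the union of the cubes $D_w$ with $\|w-z\|_\infty\le1$.

\begin{proposition}[Finitely dependent approximation]\label{pr:fin}
For finite $I\su\Z^d$, there are independent random variables $(U_z)_{z\in I}$ and a point process $\Y$ on $D_I$ such that
\[
\dtv(\X\cap D_I,\Y)\le\la(D_I)\tau(L),
\]
and each $\Y\cap D_z$ is a function of the $U_w$ with $\|w-z\|_\infty<2^d$.
\end{proposition}

\begin{proof}
Color each site by its class modulo $2\Z^d$, and number the colors $1,\dots,2^d$. Adjacent sites have different colors. List $I$ in order of increasing color, and let $S_z$ be the union of the cubes listed before $D_z$. Let $K_z$ be the kernel of Corollary \ref{cor:mix} for $A=D_z$, $B=D_z^+$ and $S=S_z$.

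Go through the list and sample $\Y\cap D_z$ from $K_z(\Y\cap S_z\cap D_z^+)$, using a fresh uniform variable $U_z$. This step looks only at adjacent cubes of smaller color. By induction on $c$, if $z$ has color $c$, then $\Y\cap D_z$ is a function of the $U_w$ with $\|w-z\|_\infty\le c-1$.

Let $\Y^j$ copy $\X$ on the first $j$ cubes and use the kernels $K_z$ on the others. Then $\Y^0$ has the law of $\Y$, and $\Y^{|I|}=\X\cap D_I$. The laws of $\Y^{j-1}$ and $\Y^j$ differ only in the rule for the $j$th cube, say $D_z$. By Corollary \ref{cor:mix} and \eqref{eq:theta},
\[
\dtv(\Y^{j-1},\Y^j)\le\E\,\dtv\big(\mathcal L(\X_{D_z}\mid\X_{S_z}),K_z(\X_{S_z\cap D_z^+})\big)\le\la(D_z)\tau(L).
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

A field $(W_z)$ indexed by a subset of $\Z^d$ is \emph{$m$-dependent} if subfamilies whose index sets are at $\ell^\infty$-distance greater than $m$ are independent. We use the following bound.

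\begin{theorem}[{Chen and Shao \cite[Theorem 2.6]{CS}}]\label{thm:cs}
Let $(W_z)_{z\in J}$ be a finite $m$-dependent field with finite third moments. If $W=\sum_zW_z$ has variance $\sigma_W^2>0$, then
\[
\dk\Big(\frac{W-\E W}{\sigma_W},N(0,1)\Big)\le75(10m+1)^{2d}\sigma_W^{-3}\sum_{z\in J}\E|W_z-\E W_z|^3 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Write $H=\Xi(Q_n)$. Constants $C$ depend only on the parameters listed in the theorem.

\step{Moments.} Let $D$ be a unit cube. By Jensen's inequality and \eqref{eq:gnz},
\[
\E\,\Xi(D)^4\le\E\Big[|\X_D|^3\sum_{x\in\X_D}g(x,\X)^4\Big]\le\int_D\E\big[(|\X_D|+1)^3g(x,\X\cup\{x\})^4\big]\la(\dd x).
\]
This is at most $C$, by H\"older's inequality with exponents $3$ and $3/2$, \eqref{eq:dom} and \eqref{eq:mom}. Hence $\|\Xi(D)\|_4\le C\ell^d$ for every cube $D$ of side length $\ell\ge1$. In particular, $\sigma\le\|H\|_4\le CV$.

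Since $\dk\le1$ and $V\ge\alpha$, the theorem is trivial if $\sigma<1$ or if $V$ is bounded. So assume that $\sigma\ge1$ and that $V$ is large. Then $L=\max(1,49/c_*)\log V$ satisfies $1\le L\le n$.

\step{Replacement by an $m$-dependent sum.} Let $J$ be the set of $z$ with $D_z\cap Q_n\ne\es$, and let $I=J+\{-1,0,1\}^d$. Then $|J|L^d\le CV$ and $\la(D_I)\le CV$. Take $\Y$ from Proposition \ref{pr:fin}, maximally coupled with $\X\cap D_I$. For $z\in J$ put
\[
H_z=\Xi(D_z),\qquad W_z=\min\Big(V^{13},\sum_{x\in\Y\cap D_z\cap Q_n}g^L(x,\Y)\Big),\qquad W=\sum_{z\in J}W_z .
\]
The variable $W_z$ depends only on $\Y\cap D_z^+$, and hence on the $U_w$ with $\|w-z\|_\infty\le2^d$. So $(W_z)$ is $2^{d+1}$-dependent.

We have $H_z=W_z$ for all $z$ unless $\X\cap D_I\ne\Y$, or $R(x,\X)>L$ for some $x\in\X\cap Q_n$, or $H>V^{13}$. Each of these events has probability at most $CV^{-48}$, by Proposition \ref{pr:fin}, \eqref{eq:loc} and Markov's inequality respectively. Let $\delta\le CV^{-48}$ be the probability of their union. H\"older's inequality gives
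\begin{equation}\label{eq:l3}
\sum_{z\in J}\|H_z-W_z\|_3\le\sum_{z\in J}\big(\|H_z\|_4\,\delta^{1/12}+V^{13}\delta^{1/3}\big)\le CV^{-2}.
\end{equation}

\step{Conclusion.} By \eqref{eq:l3}, we have $\|W_z\|_3\le CL^d$ and $|\E H-\E W|+|\sigma-\sigma_W|\le CV^{-2}$. In particular, $\sigma_W\ge\sigma/2\ge1/2$, and the laws $N(\E H,\sigma^2)$ and $N(\E W,\sigma_W^2)$ are within Kolmogorov distance $CV^{-2}$. Theorem \ref{thm:cs} and the triangle inequality now give
\[
\dk\big(H,N(\E H,\sigma^2)\big)\le\delta+C\frac{|J|L^{3d}}{\sigma^3}+CV^{-2}\le C\frac{VL^{2d}}{\sigma^3}.
\]
The last step uses $V^{-2}\le CV\sigma^{-3}$, which follows from $\sigma\le CV$.
\end{proof}

\section{A qualitative CLT under weak stabilization}\label{sec:weak}

\subsection{Conditions (W) and (M) do not suffice}

Condition (M) controls conditional expectations of changes in $H_n$, but not the changes themselves. Rare large changes can therefore be invisible to (W) and still affect $\Delta_{0,n}$.

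\begin{example}\label{ex:counter}
Let $d=\alpha=1$ and $\kappa\equiv1$, so that $\X$ is a Poisson process. Let $\M=\{0,1,2,\dots\}$, with $\mu(\{k\})=16^{-k}$ for $k\ge1$, and put $n_k=8^k$. For finite $\vp\ne\es$ with leftmost position $a$, define
\[
I_k=(a+n_k/2-1,\,a+n_k/2],\qquad J_k=(a+n_k/2,\,a+n_k].
\]
Let $S_k$ be the number of points in $I_k$ minus one, and let $N_k$ be the number of points of mark $k$ in $J_k$. Put $H(\vp)=\sum_{k\ge1}2^kS_kN_k$ and $H(\es)=0$.

\step{Condition (W) holds.} By the Borel--Cantelli lemma, for all large $k$ there is no point of mark $k$ in $[-2n_k,2n_k]$. Along windows exhausting $\R$ we have $a\to-\infty$. Once $a<-l$, deleting the points in $Q_l$ can affect the $k$th term only if $a+n_k\ge-l/2$. In that case $n_k\ge|a|/2$ is large and $J_k\su[-2n_k,2n_k]$, so $N_k=0$. Hence the limit in (W) is zero.

\step{Condition (M) holds.} Consider $\vp=\X\cap Q_n$. Terms for which $I_k$ is not contained in the window vanish. For the others, given $a$, the variables $S_k$ and $N_k$ are independent and $S_k$ is centered. So the conditional expectation of $H_n$ given $\X$ on $(-\infty,t]$ is zero for $t<a+3$. Afterwards it equals $\sum_k2^kS_k(t)N_k(t)$, where $S_k(t)$ and $N_k(t)$ are the corresponding conditional expectations.

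From $t$ to $t+1$ at most one term changes, and it changes by
\begin{equation}\label{eq:inc}
2^k\,\E[N_k\mid a]\,\big(S_k(t+1)-S_k(t)\big)+2^kS_k(t+1)\big(N_k(t+1)-N_k(t)\big).
\end{equation}
Here $2^k\E[N_k\mid a]\le1/2$. Given $a$, the increment of $N_k$ is a centered Poisson variable with parameter at most $16^{-k}$, independent of $S_k(t+1)$. Its fourth moment is at most $4\cdot16^{-k}$. So \eqref{eq:inc} is bounded in $L^4$.

\step{The sequence $\Delta_{0,n}$ does not converge.} Write $a=-n/2+w$, where $w$ is a standard exponential variable unless the window is empty. For $n=n_k/2$, with probability tending to one, no $I_j\cup J_j$ meets $[-1/2,1/2]$, and then $\Delta_{0,n}=0$.

For $n=n_k$, we have $I_k=(w-1,w]$ and $2^k\E[N_k\mid a]=1/2-8^{-k}w$. Consider the event that $w<1/4$ and that $\X$ has no point in $[-1/2,1/2]$. Its probability is positive and independent of $k$. On this event, \eqref{eq:inc} gives $\Delta_{0,n}=-(w+1/2)/2+o_\P(1)$. Thus $\Delta_{0,n}$ has no limit in probability.
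\end{example}

\subsection{Proof of Theorem \ref{thm:3}}

We follow the martingale method of \cite{PY,HOS25}, with Corollary \ref{cor:mix} in place of a coupling. We use McLeish's theorem \cite[Theorem 2.3]{McL}: the row sums of a martingale difference array $(M_{n,i})$ converge in distribution to $N(0,\varsigma^2)$ if $\max_i|M_{n,i}|\to0$ in $L^2$ and $\sum_iM_{n,i}^2\to\varsigma^2$ in probability.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Recall that $\theta(A,Q_k)\to0$. Corollary \ref{cor:mix} with $S=\es$ therefore shows that $\kappa$ determines the law of $\X$, so $\X$ is stationary. The last assertion of the corollary shows that $\X$ is mixing, and hence ergodic under $\Z^d$.

\step{A covariance bound.} Put $\nabla T=\E[T\mid\FF_0]-\E[T\mid\FF_{0_-}]$. If $T$ is a function of $\X\sm Q_k$, we claim that
\begin{equation}\label{eq:cov}
\|\nabla T\|_1\le4\|T\|_p\,\theta_k^{1-1/p}.
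\end{equation}
This is trivial for $k=0$. For $k\ge1$, let $S=\bigcup_{w\prec0}Q_{w,1}\sm Q_1$ and let $Z$ be the sign of $\nabla T$. Then $Z$ is a function of $(\X_S,\X_{Q_1})$, and
\[
\|\nabla T\|_1=\E[TZ'],\qquad Z'=\E[Z\mid\X_{S\cup Q_k^c}]-\E[Z\mid\X_S].
\]
Apply Corollary \ref{cor:mix} with $A=Q_1$ and $B=Q_k$, once for $S$ and once for $S\cup Q_k^c$. The kernel is the same both times, so $\|Z'\|_1\le4\theta_k$. As $|Z'|\le2$, H\"older's inequality gives \eqref{eq:cov}.

\step{Convergence of the differences.} Take any sites $z(n)$ in the cube $Q_{n-\sqrt n}$. The martingale difference in (M) at $z(n)$ is $\Delta_{z(n),n}$. Translation by $-z(n)$ turns it into $\nabla H(\X^n)$, where $\X^n=\X\cap Q_{-z(n),n}$. Telescoping gives
\[
\nabla H(\X^n)=\sum_{k\ge1}\nabla T_{k,n},\qquad T_{k,n}=H(\X^n\sm Q_{k-1})-H(\X^n\sm Q_k).
\]
By (W), each $T_{k,n}$ converges almost surely. Interlacing two sequences of windows shows that the limit does not depend on $(z(n))$. Since $\|T_{k,n}\|_p\le a_k$, the convergence also holds in $L^1$. By \eqref{eq:cov} and (S), the series is dominated in $L^1$ by a summable sequence. So $\nabla H(\X^n)$ converges in $L^1$ to a limit $\Delta_0$, and by (M) it converges in $L^2$.

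Let $\Delta_z$ be the translate of $\Delta_0$ to $z$. Since $(z(n))$ was arbitrary, $\|\Delta_{z,n}-\Delta_z\|_2\to0$ uniformly over the sites $z$ in $Q_{n-\sqrt n}$.

\step{Conclusion.} Let $M_{n,i}$ be the differences in (M), divided by $n^{d/2}$. Only $o(n^d)$ of them belong to sites outside $Q_{n-\sqrt n}$. The mean ergodic theorem for $(\Delta_z^2)_{z\in\Z^d}$ therefore gives $\sum_iM_{n,i}^2\to\E\Delta_0^2$ in $L^1$. Taking expectations gives the limit of the variance. By (M), $\E\max_iM_{n,i}^4=O(n^{-d})$, so McLeish's theorem applies.
\end{proof}

\end{document}
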